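# A Short Proof of the Asymptotic Optimality of Reference-Beam User Scheduling in Multi-User MIMO Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, a short proof is given of the theorem of Lee and Sung that their scheduling method, ReDOS-PBR, attains the sum-capacity scaling of the multi-user MIMO broadcast channel with two-stage beamforming. The proof rests on two observations: 1) the scheduler ignores the *phases* of the effective channels, so Jensen's formula bounds the mean zero-forcing loss, and 2) with high probability every beam has a candidate with *one large channel coefficient and all others small*. Neither extreme value theory nor semi-orthogonality is needed. The proof covers every fixed cone parameter $\alpha\in(0,1)$ and shows that the gap to the sum capacity stays bounded.

**Index Terms.** User scheduling, multi-user MIMO, two-stage beamforming, zero-forcing beamforming, Jensen's formula

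## I. Introduction

A base station (BS) with several antennas can serve several users at once. The largest sum rate of this broadcast channel is reached by dirty paper coding (DPC) [1], [2], but linear precoding achieves the same growth rate when there are many users to choose from. This was shown for random beamforming by Sharif and Hassibi [3], and for semi-orthogonal user selection with zero-forcing beamforming (ZFBF) by Yoo and Goldsmith [4]. Adhikary and Caire [5] carried the first result over to two-stage beamforming [6], in which users are grouped by channel covariance.

Lee and Sung [7] proposed a method between these two, called ReDOS-PBR. A user reports a beam index and one real number if its channel lies in a cone around a reference beam. The BS selects one user per beam and then applies ZFBF. Their main result [7, Theorem 2] states that the mean sum rate is asymptotic to that of DPC. Its proof bounds the ZFBF loss by an optimization over pairs of cones and the Gershgorin theorem. It obtains the multi-user diversity gain from a stochastic comparison and extreme value theory for generalized chi-square variables. For a group with $r\ge2$ beams, it needs the cone parameter to satisfy

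$$
\alpha^2>\frac12\left(1+\sqrt{\frac{r-2}{r-1}}\right), \tag{1}
$$

and smaller $\alpha$ is left open there. We know of no proof other than that of Lee and Sung. (A journal version appeared as [8]. Our comparisons are with the text of [7] only.)

In this paper, we replace each half of that proof by a few lines. For the ZFBF loss, we rotate all off-diagonal entries of the scheduled users' channel matrix by a common phase. This preserves its distribution, and *averaging over the phase bounds the log-determinant below by that of the diagonal alone*. For the diversity gain, we compare the scheduled user with one explicit competitor. No result of [7] is used, and restriction (1) disappears.

The tools have precedents. Threshold arguments for multi-user diversity, including the level $\frac12\log K$ for $K$ users, appear in Bayesteh and Khandani [9]. They also show that ZFBF needs no semi-orthogonality when channels are isotropic. Bounding a phase average by the value at the center of the disk is the device used by Herman [10] for Lyapunov exponents. Our upper bound on the capacity follows [3], [5]. What we add is the phase symmetry of the scheduler and the resulting proof.

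*Notation and Organization:* Logarithms are natural, and $\iota=\sqrt{-1}$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean and Frobenius norms, and $\mathbb E[X;\mathcal E]$ for the integral of $X$ over an event $\mathcal E$. Section II gives the model and Section III recalls the method. Section IV contains the proof, and Section V concludes.

## II. System Model and Preliminaries

A BS with $M$ antennas and power $P$ serves $G$ groups of $K'$ single-antenna users each. All parameters except $K'$ are fixed. User $k$ of group $g$, written $g_k$, receives $\mathbf h_{g_k}^H\mathbf x$ plus $\mathcal{CN}(0,1)$ noise. The channels are independent, with $\mathbf h_{g_k}\sim\mathcal{CN}(\mathbf 0,\mathbf R_g)$.

Let $\mathbf R_g$ have rank $r_g$, nonzero eigenvalues $\lambda_{g,1}\ge\dots\ge\lambda_{g,r_g}$, and corresponding orthonormal eigenvectors $\mathbf u_{g,m}$. Then

$$
\mathbf h_{g_k}=\sum_{m=1}^{r_g}c_{g_k,m}\mathbf u_{g,m},\qquad c_{g_k,m}\sim\mathcal{CN}(0,\lambda_{g,m})\ \text{ independent}.
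$$

Thus $|c_{g_k,m}|^2$ is exponential with mean $\lambda_{g,m}$. The phases of the coefficients are independent, uniform, and independent of the moduli.

The BS transmits $\mathbf x=\sum_g\mathbf V_g\mathbf W_g\mathbf d_g$, where the data vectors $\mathbf d_g\sim\mathcal{CN}(\mathbf 0,\mathbf I)$ are independent and $\mathbf W_g$ is the second-stage precoder. The first stage is $\mathbf V_g=[\mathbf u_{g,1},\dots,\mathbf u_{g,r_g^*}]$ with $r_g^*\le r_g$, and its columns are the *reference beams*. The *effective channel* of user $g_k$ is

$$
\mathbf g_{g_k}=\mathbf V_g^H\mathbf h_{g_k}=[c_{g_k,1},\dots,c_{g_k,r_g^*}]^T .
$$

We call the remaining coefficients, those with $m>r_g^*$, the user's *tail*. Put

$$
\beta=\min\Big\{M,\sum_g r_g\Big\},\qquad \rho=\frac P\beta,\qquad \lambda=\min_{g,\;i\le r_g^*}\lambda_{g,i},\qquad T=\max_g\operatorname{tr}\mathbf R_g .
$$

**Condition 1.** $\mathbf V_g^H\mathbf V_{g'}=\mathbf 0$ for $g\ne g'$, and $\sum_g r_g^*=\beta$.

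These are the hypotheses of [7]. The first is the approximate block diagonalization condition with $r_g^*$ streams in group $g$. The second is the choice of $r_g^*$ made at the end of the proof there.

Under Condition 1, all $\beta$ reference beams are orthonormal. Hence the inter-group leakage depends only on the tail, and Bessel's inequality gives

$$
L(g_k):=\sum_{g'\ne g}\|\mathbf V_{g'}^H\mathbf h_{g_k}\|^2\le\sum_{m>r_g^*}|c_{g_k,m}|^2 . \tag{2}
$$

We use two published facts. First, by [2], the mean sum capacity is

$$
R_{DPC}=\mathbb E\left[\max_{p_{g_k}\ge0,\ \sum p_{g_k}\le P}\ \log\det\Big(\mathbf I+\sum_{g,k}p_{g_k}\mathbf h_{g_k}\mathbf h_{g_k}^H\Big)\right]. \tag{3}
$$

Second, by Jensen's formula [11, Theorem 15.18], every complex polynomial $f$ with $f(0)\neq0$ satisfies

$$
\frac1{2\pi}\int_0^{2\pi}\log|f(e^{\iota\theta})|\,d\theta\ \ge\ \log|f(0)| . \tag{4}
$$

## III. The User Scheduling Method

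The method uses a parameter $\alpha\in(0,1)$ and the *quasi-SINR*

$$
\mathcal R(g_k)=\frac{\|\mathbf g_{g_k}\|^2}{1/\rho+r_g^*L(g_k)} . \tag{5}
$$

**Algorithm 1 (ReDOS-PBR [7]).**

1. User $g_k$ finds the position $i$ of the entry of $\mathbf g_{g_k}$ with largest modulus. If $|c_{g_k,i}|\ge\alpha\|\mathbf g_{g_k}\|$, it reports $(i,\mathcal R(g_k))$. Otherwise it is silent.
2. For each group $g$ and beam $i$, the BS schedules the user $\kappa_{g,i}$ with the largest quasi-SINR among those in the group who reported $i$. A beam without reports is unused.
3. The BS obtains the effective channels of the scheduled users. In group $g$ it applies ZFBF with water-filling, subject to $\|\mathbf W_g\|_F^2\le r_g^*\rho$.

Almost surely there are no ties, and any $r_g^*$ effective channels in group $g$ are linearly independent. We ignore the exceptional null set.

Let $\mathbf G_g$ be the matrix with rows $\mathbf g_{\kappa_{g,i}}^H$. The ZFBF gain and the noise-plus-interference power of user $\kappa_{g,i}$ are

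$$
\gamma_{g,i}=\frac1{[(\mathbf G_g\mathbf G_g^H)^{-1}]_{i,i}},\qquad N_{g,i}=1+\sum_{g'\ne g}\|\mathbf h_{\kappa_{g,i}}^H\mathbf V_{g'}\mathbf W_{g'}\|^2 .
$$

With stream powers $p_{g,i}$, group $g$ has sum rate $R_{ZF,g}=\sum_i\log(1+p_{g,i}\gamma_{g,i}/N_{g,i})$. Water-filling does at least as well as the equal split $p_{g,i}=\rho$, so

$$
R_{ZF,g}\ge\sum_i\log\frac{\rho\,\gamma_{g,i}}{N_{g,i}} . \tag{6}
$$

We write $R_{ZF}=\mathbb E\big[\sum_gR_{ZF,g}\big]$.

**Remark 1.** Only the power constraint and (6) are used below. Inequality (6) also holds if the BS water-fills against the noise alone, because $1+p\gamma/N\ge(1+p\gamma)/N$ for $N\ge1$.

## IV. Optimality of the Method

We start with the known upper bound on the sum capacity, and include its proof for completeness.

**Theorem 1 (cf. [3], [5]).** As $K'\to\infty$,

$$
R_{DPC}\le\beta\log(\rho\log K')+\beta\log T+o(1).
$$

*Proof:* Let $Z$ be the largest of the at most $n=MGK'$ unit exponentials $|c_{g_k,m}|^2/\lambda_{g,m}$. Then

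$$
\mathbb EZ\le\int_0^\infty\min\{1,ne^{-x}\}\,dx=1+\log n .
$$

Every channel has $\|\mathbf h_{g_k}\|^2\le TZ$, so the matrix $\sum p_{g_k}\mathbf h_{g_k}\mathbf h_{g_k}^H$ in (3) has trace at most $PTZ$. Its rank is at most $\beta$. Concavity of the logarithm, applied to the eigenvalues and then to the expectation, gives

$$
R_{DPC}\le\mathbb E\big[\beta\log(1+\rho TZ)\big]\le\beta\log\big(1+\rho T(1+\log n)\big).\qquad\blacksquare
$$

ReDOS-PBR meets this bound up to a constant.

**Theorem 2.** Assume Condition 1 and fix any $\alpha\in(0,1)$. As $K'\to\infty$,

$$
R_{ZF}\ge\beta\log(\rho\log K')-C-o(1),\qquad C=\beta\log\frac{4\beta^2}{\lambda}+2\sum_g(r_g^*)^2\log\frac1\alpha . \tag{7}
$$

Consequently, both $R_{ZF}$ and $R_{DPC}$ equal $\beta\log\log K'+\beta\log(P/\beta)+O(1)$, and

$$
\lim_{K'\to\infty}\frac{R_{ZF}}{R_{DPC}}=1 .
$$

*Proof:* Let $\mathcal E$ be the event that each of the $\beta$ beams receives a report with quasi-SINR at least

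$$
\tau=\frac{\rho\lambda\log K'}{4\beta}.
$$

On $\mathcal E$, the matrix $\mathbf G_g$ is square. Let $\mathbf A_g$ be $\mathbf G_g$ with its rows scaled to unit norm.

*i) Effective channel gain:* By Cramer's rule, $[(\mathbf A_g\mathbf A_g^H)^{-1}]_{i,i}$ is a principal minor of $\mathbf A_g\mathbf A_g^H$ divided by $|\det\mathbf A_g|^2$. That minor is at most one by Hadamard's inequality. Hence

$$
\gamma_{g,i}\ge\|\mathbf g_{\kappa_{g,i}}\|^2\,|\det\mathbf A_g|^2 . \tag{8}
$$

Write $\mathbf A_g=\mathbf D+\mathbf B$, where $\mathbf D$ is the diagonal part. Step 1 of the algorithm ensures $|\det\mathbf D|\ge\alpha^{r_g^*}$.

Fix $\theta$. For every user of group $g$, multiply all entries of the effective channel *except the largest* by $e^{-\iota\theta}$, and leave the tail alone. This preserves the joint law of the channels, since given the moduli it shifts independent uniform phases by constants. It changes no report, since a report depends only on the moduli and the tail. So $\mathcal E$ and the scheduled users stay the same, while $\mathbf A_g$ becomes $\mathbf D+e^{\iota\theta}\mathbf B$. Therefore $\mathbb E\big[\log|\det(\mathbf D+e^{\iota\theta}\mathbf B)|;\mathcal E\big]$ does not depend on $\theta$.

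Now average over $\theta$ and apply (4) to $f(z)=\det(\mathbf D+z\mathbf B)$:

$$
\begin{aligned}
\mathbb E\big[\log|\det\mathbf A_g|;\mathcal E\big]
&=\mathbb E\left[\frac1{2\pi}\int_0^{2\pi}\log|\det(\mathbf D+e^{\iota\theta}\mathbf B)|\,d\theta\,;\,\mathcal E\right]\\
&\ge\mathbb E\big[\log|\det\mathbf D|;\mathcal E\big]\ \ge\ \Pr\{\mathcal E\}\,r_g^*\log\alpha .
\end{aligned} \tag{9}
$$

The integrals may be exchanged because the rows have unit norm, which makes the integrand nonpositive.

*ii) Multi-user diversity gain:* Put $t=\frac\lambda2\log K'$. Call user $g_k$ *strong* for beam $i$ if

$$
|c_{g_k,i}|^2\ge t\qquad\text{and}\qquad\sum_{m\ne i}|c_{g_k,m}|^2\le\frac1\rho ,
$$

where the sum includes the tail. The first event has probability $e^{-t/\lambda_{g,i}}\ge1/\sqrt{K'}$. The second is independent of the first, and its probability is at least some $q>0$ that does not depend on $K'$, $g$ or $i$. So a given beam has no strong user with probability at most

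$$
\big(1-q/\sqrt{K'}\big)^{K'}\le e^{-q\sqrt{K'}} .
$$

A strong user has $|c_{g_k,i}|^2/\|\mathbf g_{g_k}\|^2\ge t/(t+1/\rho)$. For large $K'$ this exceeds both $\alpha^2$ and $1/2$, so the user reports beam $i$. By (2), its leakage is at most $1/\rho$, so its quasi-SINR is at least $\rho t/(1+r_g^*)\ge\rho t/(2\beta)=\tau$. Thus, for large $K'$,

$$
\Pr\{\mathcal E\}\ge1-\beta e^{-q\sqrt{K'}} . \tag{10}
$$

*iii) Sum rate:* Since $\|\mathbf W_{g'}\|_F^2\le P$ and $P\ge\rho$, we have

$$
N_{g,i}\le1+P\,L(\kappa_{g,i})\le P\big(1/\rho+r_g^*L(\kappa_{g,i})\big). \tag{11}
$$

Hence, on $\mathcal E$,

$$
R_{ZF,g}\ \overset{(a)}{\ge}\ \sum_{i=1}^{r_g^*}\log\frac{\mathcal R(\kappa_{g,i})\,|\det\mathbf A_g|^2}{\beta}\ \overset{(b)}{\ge}\ r_g^*\log\frac\tau\beta+2r_g^*\log|\det\mathbf A_g| ,
$$

where (a) combines (5), (6), (8) and (11), and (b) holds because the BS picks the largest report. Off $\mathcal E$, the rates are nonnegative. Summing over $g$ and using (9) gives

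$$
R_{ZF}\ge\Pr\{\mathcal E\}\Big(\beta\log\frac\tau\beta+2\sum_g(r_g^*)^2\log\alpha\Big)=\Pr\{\mathcal E\}\big(\beta\log(\rho\log K')-C\big).
$$

By (10), replacing $\Pr\{\mathcal E\}$ by one changes the right side by $o(1)$. This proves (7). The rates of the method are achievable with power $P$, so $R_{ZF}\le R_{DPC}$. The remaining claims now follow from Theorem 1. $\blacksquare$

Theorem 2 contains [7, Theorem 2] and settles the values of $\alpha$ outside (1). It also gives $\limsup_{K'\to\infty}(R_{DPC}-R_{ZF})\le C+\beta\log T$, a bound that does not depend on $P$. The following remarks are not needed for the proof.

**Remark 2 (Why we average).** If $\alpha^2\le1-1/r_g^*$, the cones alone do not keep the ZFBF gain away from zero. Indeed, with $\mathbf 1$ the all-ones vector, row $i$ of the singular matrix $\mathbf I-\mathbf 1\mathbf 1^T/r_g^*$ satisfies the cone condition for beam $i$. A worst-case argument such as Gershgorin's therefore cannot reach these values of $\alpha$.

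**Remark 3 (The comparison lemma of [7]).** Lemma 4 of [7] asserts that conditioning on the $i$-th cone makes $\|\mathbf g_{g_k}\|^2$ stochastically larger. This fails when $\lambda_{g,i}<\alpha^2\lambda_{g,1}$. Inside the cone, $\|\mathbf g_{g_k}\|^2\ge z$ forces $|c_{g_k,i}|^2\ge\alpha^2z$, so the conditional probability of this event is $O(e^{-\alpha^2z/\lambda_{g,i}})$. The unconditional probability is at least $e^{-z/\lambda_{g,1}}$. Step ii) makes no such comparison, so the theorem is unaffected.

**Remark 4 (Fewer beams).** Suppose the beams are orthonormal but number only $b=\sum_gr_g^*<\beta$, and put $\rho=P/b$. The same proof gives $R_{ZF}\ge b\log\log K'-O(1)$. Each stream has rate at most $\log(1+PTZ)$, so in fact $R_{ZF}=b\log\log K'+O(1)$. The second part of Condition 1 is thus necessary for the scaling $\beta\log\log K'$.

## V. Conclusion

We have given a short proof that ReDOS-PBR is asymptotically optimal. One phase average controls the zero-forcing loss, and one explicit competitor per beam supplies the multi-user diversity gain. The argument applies to every fixed cone parameter and keeps the sum rate within a constant of the sum capacity.
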